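# Flatness from extension of primes: optimal hypotheses on the spectrum and on the number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochster and Jeffries proved that a ring map $R\to S$ is flat if $R$ is reduced with locally finitely many minimal primes and, for all $n$, primes of $R[X_1,\dots,X_n]$ extend to primes or the unit ideal. We replace "finitely many" by "fewer than $2^{\aleph_0}$". More generally, we determine exactly the spectral spaces $X$ such that their conclusion holds for every reduced ring with spectrum $X$. We also show that it suffices for primes to extend to radical ideals, and only for $n=3$. For Noetherian rings $n=2$ suffices, and for excellent $\mathbb Q$-algebras $n=1$ suffices. All three numbers are optimal.

## 1. Introduction

Rings are commutative with identity, and local rings need not be Noetherian. An *$R$-domain* is an $R$-algebra that is a domain; its structure map need not be injective. For a ring map $R\to S$ and $n\ge 0$, consider two conditions.

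- $(\mathrm P_n)$: every prime of $R[X_1,\dots,X_n]$ extends to a prime or the unit ideal of $S[X_1,\dots,X_n]$.
- $(\mathrm{Rad}_n)$: every prime of $R[X_1,\dots,X_n]$ extends to a radical ideal of $S[X_1,\dots,X_n]$, possibly the unit ideal.

Equivalently, $D\otimes_RS$ is a domain or zero (respectively, is reduced) for every $R$-domain $D$ generated by $n$ elements. Clearly $(\mathrm P_n)$ implies $(\mathrm{Rad}_n)$. Both conditions are preserved by base change to quotients and localizations of $R$. The map has the *stable prime extension property* if $(\mathrm P_n)$ holds for all $n$.

### Previous results

Picavet [Pi, Theorem 3.7] proved that the stable prime extension property implies flatness when $R$ is a domain. The strongest result of this kind known to me is the following.

**Theorem (Hochster–Jeffries [HJ, Theorem 1.1]).** *Let $R$ be a reduced ring in which every maximal ideal contains only finitely many minimal primes. If $R\to S$ has the stable prime extension property, then $S$ is flat over $R$.*

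They observe that $(\mathrm P_0)$ is not enough, as $\mathbb C[[x,y]]/(xy)\to\mathbb C[[x]]$ shows. They also show that some hypothesis on the minimal primes is needed, by an example with $R$ infinite-dimensional and $S$ nonreduced [HJ, §4]. In a different direction, Rush [Ru, Theorem 3.2] deduces flatness from $(\mathrm P_0)$ for extensions of reduced rings that are content modules. Extension of radical ideals is studied in [H2].

### New results

Call a nonempty closed subset $Y$ of a space $X$ *diffuse* if no nonempty relatively open subset of $Y$ lies in an irreducible component of $X$. Call a spectral space *tame* if, for every closed point $x$, the space of generalizations of $x$ has no diffuse subset. Thus $\operatorname{Spec}R$ is tame when no $\operatorname{Spec}R_{\mathfrak m}$, with $\mathfrak m$ maximal, has a diffuse subset.

**Theorem A.** *Let $R$ be a reduced ring and $S$ an $R$-algebra. Then $S$ is flat over $R$ in each of the following cases.*

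*(a) $\operatorname{Spec}R$ is tame and $(\mathrm{Rad}_3)$ holds. Tameness is automatic if every maximal ideal contains fewer than $2^{\aleph_0}$ minimal primes.*

*(b) $R$ is locally Noetherian and $(\mathrm{Rad}_2)$ holds.*

*(c) $R$ is an excellent $\mathbb Q$-algebra and $(\mathrm{Rad}_1)$ holds.*

No weaker hypothesis on the space $\operatorname{Spec}R$ is sufficient, even if $S$ is also reduced.

**Theorem B.** *Let $X$ be a spectral space that is not tame, and let $k_0$ be a field. There are a reduced $k_0$-algebra $R$ with $\operatorname{Spec}R\cong X$ and a reduced, non-flat $R$-algebra $S$ such that $D\otimes_RS$ is a polynomial ring over $D$ for every $R$-domain $D$.*

*Consequently, a spectral space $X$ is tame if and only if the stable prime extension property implies flatness over every reduced ring with spectrum $X$.*

For example, adjoin to the Cantor set one point whose only neighbourhood is the whole space. This spectral space is diffuse in itself. So the bound $2^{\aleph_0}$ is sharp already in dimension one. Theorem B classifies spaces: it does not assert that every ring with non-tame spectrum carries a counterexample.

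The numbers of variables in Theorem A cannot be lowered, even if $(\mathrm{Rad}_n)$ is strengthened to $(\mathrm P_n)$. For (c), this is the example from [HJ] above. For (a) and (b), we prove the following.

**Theorem C.** *(a) There is a one-dimensional local domain containing $\mathbb Q$ that has a finitely generated non-flat algebra satisfying $(\mathrm P_2)$.*

*(b) For every prime $p$, there is a complete one-dimensional Noetherian local domain of characteristic $p$ that has a finitely generated non-flat algebra satisfying $(\mathrm P_1)$.*

In characteristic zero we also obtain a test for the stable property itself in a bounded number of variables.

**Corollary D.** *Over any $\mathbb Q$-algebra $R$, condition $(\mathrm P_3)$ implies the stable prime extension property. If $R$ is locally Noetherian, $(\mathrm P_2)$ suffices. If $R$ is excellent, $(\mathrm P_1)$ suffices.*

We use two standard facts about spectral spaces [H1]: the constructible topology is compact, and a constructible set stable under generalization is quasi-compact and open.

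## 2. Domains: two and three variables

The proof in [HJ] uses the Rees algebra of an ideal $I$, which has $I$ as a direct summand. We replace it by an algebra whose number of generators does not depend on $I$.

**Proposition 2.1.** *Let $R$ be a domain contained in a discrete valuation ring of its fraction field $K$. If $R\to S$ satisfies $(\mathrm{Rad}_2)$, then $S$ is flat.*

*Proof.* Let $v:K^\times\to\mathbb Z$ be the normalized valuation. We show that $I\otimes_RS\to S$ is injective for every nonzero finitely generated ideal $I$. It suffices to do this for $\pi I$, where $0\ne\pi\in R$ and $v(\pi)>0$. So we may assume
$$I=(a_0,\dots,a_n),\qquad n\ge1,\qquad 0<v(a_0)\le v(a_i)\ \text{ for all } i.$$

Let $\Gamma\subseteq\mathbb N$ be the monoid generated by $n+1$ and $n+2$, and put $c=n^2+n-1$. Then $\Gamma$ is the union of the integer intervals $[j(n+1),j(n+2)]$ for $j\geq 0$. The interval for $j=n-1$ is $[c-n,c-1]$, and those for $j\ge n$ cover exactly the integers greater than $c$. Hence
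$$c\notin\Gamma,\quad\text{and every other integer }\ge c-n\text{ lies in }\Gamma. \tag{1}$$

Choose a prime number $m>\max(c,v(a_0))$ and an element $\theta$ algebraic over $K$ with
$$\theta^m=a_0+a_1\theta+\dots+a_n\theta^n.$$
Extend $v$ to $K(\theta)$. If $v(\theta)\le0$, the right side has value greater than $nv(\theta)\ge mv(\theta)$, which is impossible. So $v(\theta)>0$, and then $v(\theta)=v(a_0)/m$. The ramification index is therefore at least $m$, and $[K(\theta):K]=m$. Thus $R[\theta]$ is free over $R$ with basis $1,\theta,\dots,\theta^{m-1}$. Let $\lambda:R[\theta]\to R$ extract the coefficient of $\theta^c$.

Consider the two-generated $R$-domain
$$D=R[\theta^{n+1},\theta^{n+2}]=\sum_{e\in\Gamma}R\theta^e.$$
If $e\in\Gamma$ and $e<m$, then $\lambda(\theta^e)=0$. If $e\ge m$, then $\theta^e\in IR[\theta]$. Hence $\lambda(D)\subseteq I$. On the other hand, (1) shows that for $0\le i\le n$,
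$$a_i\theta^c=\theta^{m+c-i}-\sum_{j\ne i}a_j\theta^{c-i+j}\in D.$$
So $\iota(a)=a\theta^c$ defines an $R$-linear map $\iota:I\to D$ with left inverse $\lambda|_D$. In particular, $\iota\otimes S$ is injective.

Suppose that $\xi=\sum a_i\otimes s_i\in I\otimes_RS$ satisfies $\sum a_is_i=0$. Since $\theta^{2c}\in D$, in $D\otimes_RS$ we have
$$\big((\iota\otimes S)(\xi)\big)^2=\sum_{i,j}a_ia_j\theta^{2c}\otimes s_is_j=\theta^{2c}\otimes\Big(\sum_i a_is_i\Big)^2=0.$$
This ring is reduced, so $\xi=0$. ∎

**Corollary 2.2.** *Over any domain, $(\mathrm{Rad}_3)$ implies flatness. Over a locally Noetherian domain, $(\mathrm{Rad}_2)$ implies flatness.*

*Proof.* If $R\to S$ satisfies $(\mathrm{Rad}_3)$, then $R[Z]\to S[Z]$ satisfies $(\mathrm{Rad}_2)$, and $R[Z]$ lies in the discrete valuation ring $K[Z]_{(Z)}$. So $S[Z]$ is flat over $R[Z]$. Setting $Z=0$ proves the first claim.

For the second claim, localize. By the Krull–Akizuki theorem, a Noetherian domain that is not a field lies in a discrete valuation ring of its fraction field. ∎

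## 3. From the irreducible components to the whole ring

**Proposition 3.1.** *Let $R$ be reduced with tame spectrum, and let $M$ be an $R$-module. If $M/PM$ is flat over $R/P$ for every minimal prime $P$, then $M$ is flat.*

*Proof.* After localizing, we may assume that $X=\operatorname{Spec}R$ has no diffuse subset. For an ideal $I$, put $T(I)=\ker(I\otimes_RM\to M)$. This commutes with directed unions of ideals. We first note a variant of [HJ, Lemma 3.2]: for every minimal prime $P$,
$$T(I\cap P)\longrightarrow T(I)\quad\text{is surjective.} \tag{2}$$
Indeed, $I/(I\cap P)$ is an ideal of $R/P$, so $(I/(I\cap P))\otimes_RM\to M/PM$ is injective. Thus any $\xi\in T(I)$ maps to zero in $(I/(I\cap P))\otimes_RM$, and so comes from some $\xi'\in(I\cap P)\otimes_RM$. The elements $\xi'$ and $\xi$ have the same image in $M$, so $\xi'\in T(I\cap P)$.

Call an open set $U\subseteq X$ *admissible* if $T(I)=0$ whenever $D(I)\subseteq U$. It suffices to check this for finitely generated $I$, for which $D(I)$ is quasi-compact. Hence the union of a nonempty chain of admissible sets is admissible. The empty set is admissible because $R$ is reduced. By Zorn's lemma there is a maximal admissible set $U$.

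Suppose $Y=X\setminus U$ is nonempty. Since $Y$ is not diffuse, there are an open set $W$ and a minimal prime $P$ with $\varnothing\ne W\cap Y\subseteq V(P)$. If $D(I)\subseteq U\cup W$, then
$$D(I\cap P)=D(I)\setminus V(P)\subseteq U.$$
So $T(I\cap P)=0$, and $T(I)=0$ by (2). Thus $U\cup W$ is admissible, contradicting maximality. Therefore $U=X$, and $M$ is flat. ∎

The next lemma is used both for the cardinality bound and for Theorem B.

**Lemma 3.2.** *Let $R$ be reduced, and suppose that $\operatorname{Spec}R$ has a diffuse subset $Y$. Then there are finitely generated proper ideals $I_{n,i}$, for $n\ge0$ and $1\le i\le r_n<\infty$, such that*

1. *$I_{n,1}\cdots I_{n,r_n}=0$ for every $n$;*
2. *$I_{0,i_0}I_{1,i_1}\cdots I_{n,i_n}\ne0$ for every $n$ and all $i_0,\dots,i_n$.*

*Proof.* We construct the rows $(I_{n,i})_i$ inductively so that all the sets $Y\cap D(I_{0,i_0}\cdots I_{n,i_n})$ are nonempty. Let $W_1,\dots,W_s$ be these sets at stage $n-1$; if $n=0$, take the single set $Y$.

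For any prime $P$, the irreducible set $V(P)$ contains no $W_j$. Hence there is a finitely generated ideal $I_P\subseteq P$ such that $D(I_P)$ meets every $W_j$. The constructible sets $V(I_P)$ cover $\operatorname{Spec}R$, so finitely many of them do. Take the corresponding ideals as row $n$. Their product lies in every prime, so it is zero. ∎

**Proposition 3.3.** *If $R$ is reduced and every maximal ideal contains fewer than $2^{\aleph_0}$ minimal primes, then $\operatorname{Spec}R$ is tame.*

*Proof.* It suffices to show that a ring $R$ as in Lemma 3.2 has at least $2^{\aleph_0}$ minimal primes. Choose finite generating sets for the $I_{n,i}$, and let $R_0$ be the countable subring that they generate. The ideals $J_{n,i}\subseteq R_0$ with the same generators still have properties 1 and 2.

Let $P_0,P_1,\dots$ be any sequence of primes of $R_0$. By property 1, we can choose $i_n$ with $J_{n,i_n}\subseteq P_n$. By property 2, the constructible sets $D(J_{n,i_n})$ have the finite intersection property. Their intersection is therefore nonempty. It is stable under generalization, so it contains a minimal prime, and this prime differs from every $P_n$. Thus $\operatorname{Min}R_0$ is uncountable.

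Now regard $\operatorname{Spec}R_0$ as a closed subset of the compact metrizable space $\{0,1\}^{R_0}$. A prime $P$ is minimal exactly when, for every $a\in R_0$, either $a\notin P$ or $ab=0$ for some $b\notin P$. For each $a$ this is an open condition, so $\operatorname{Min}R_0$ is a $G_\delta$ set. An uncountable $G_\delta$ subset of a Polish space has cardinality $2^{\aleph_0}$ [Ke, §§3 and 6]. Finally, every minimal prime of $R_0$ is the contraction of a minimal prime of $R$. ∎

Tameness itself imposes no bound on the number of minimal primes. For instance, the Stanley–Reisner ring over a field of a finite-dimensional simplicial complex, on any vertex set, has tame spectrum. Given a nonempty set $Y$ of primes, choose a face $F$ maximal such that $D(\prod_{i\in F}x_i)$ meets $Y$. The intersection then lies in the irreducible set $V(x_i:i\notin F)$.

## 4. One variable, and the proof of Theorem A

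We use two published theorems.

**Finite descent** (Ferrand [Fe]; see also [RG, Part II, §1]). If $A\to B$ is a finite injective map of Noetherian rings and $M$ is any $A$-module such that $B\otimes_AM$ is $B$-flat, then $M$ is $A$-flat.

**Local Bertini** (Flenner [Fl, (3.1)]; see also [Tr]). Let $(A,\mathfrak m)$ be a Noetherian local ring and $I\subseteq\mathfrak m$ an ideal. Given finitely many primes not containing $I$, there is $a\in I$ outside all of them with the following property: if $a\in\mathfrak p$, $I\not\subseteq\mathfrak p$ and $A_{\mathfrak p}$ is regular, then $A_{\mathfrak p}/aA_{\mathfrak p}$ is regular.

We also note that, for an element $a$ of a ring $B$,
$$B[T]/(T^2-a)\text{ reduced}\ \Longrightarrow\ a\text{ is a nonzerodivisor on }B, \tag{3}$$
because $ab=0$ gives $(bT)^2=0$.

**Proposition 4.1.** *Let $R$ be an excellent domain containing $\mathbb Q$. If $R\to S$ satisfies $(\mathrm{Rad}_1)$, then $S$ is flat.*

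*Proof.* We may assume that $(R,\mathfrak m,k)$ is local. We induct on $d=\dim R$, the case $d=0$ being trivial. The normalization $\bar R$ is finite over $R$.

*Case $d=1$.* The ring $\bar R$ is a semilocal principal ideal domain. Let $\pi$ generate its Jacobson radical, and consider the domain $D=\bar R[T]/(T^2-\pi)$. We claim that $D$ is generated by one element as an $R$-algebra.

In the finite $k$-algebra $E=D/\mathfrak mD$, the image $\tau$ of $T$ is nilpotent, and $E/\tau E=\bar R/\pi\bar R$ is a product of fields. Since $k$ has characteristic zero, $E/\tau E\cong k[W]/(h)$ with $h$ separable. By Hensel's lemma, the class of $W$ lifts to a root $\alpha\in E$ of $h$, and then $E=k[\alpha,\tau]$. The elements $\alpha$ and $\tau$ are the semisimple and nilpotent parts of $\alpha+\tau$, so they are polynomials in $\alpha+\tau$. Thus $E=k[\alpha+\tau]$, and the claim follows from Nakayama's lemma.

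Hence $D\otimes_RS$ is reduced. By (3), $\pi$ is a nonzerodivisor on $\bar R\otimes_RS$. This module is therefore torsion-free, hence flat, over $\bar R$. By finite descent, $S$ is flat over $R$.

*Case $d\ge2$.* Let $\mathcal I$ be the set of ideals $I$ such that $S/IS$ is flat over $R/I$. It is closed under passing to larger ideals. It is closed under finite intersections, by finite descent along $R/(I\cap J)\to R/I\times R/J$. By induction it contains all nonzero primes, and hence all nonzero radical ideals. Also by induction, $S_{\mathfrak p}$ is flat over $R_{\mathfrak p}$ for $\mathfrak p\ne\mathfrak m$.

Given $N\ge1$, choose $a\in\mathfrak m^N$ by local Bertini, avoiding $(0)$ and the nonmaximal associated primes of $\bar R/R$. Let $\mathfrak q$ be a height-one prime of $\bar R$ containing $a$. Since $R$ is universally catenary, $\mathfrak p=\mathfrak q\cap R$ has height one; in particular $\mathfrak p\neq\mathfrak m$. If $\mathfrak p$ were in the support of $\bar R/R$, it would be minimal there and hence associated, contrary to the choice of $a$. So $\bar R_{\mathfrak q}=R_{\mathfrak p}$ is a discrete valuation ring, and $a$ is a uniformizer of it. As $\bar R$ is normal, $a\bar R$ is radical. By lying over,
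$$\sqrt{aR}=a\bar R\cap R\subseteq\mathfrak m^N\bar R\cap R.$$
Letting $N$ grow and using the Artin–Rees lemma, we see that every power $\mathfrak m^j$ contains a nonzero radical ideal. Hence $\mathfrak m^j\in\mathcal I$ for all $j$.

Now fix one such $a$. Division by $a$ identifies $\sqrt{aR}/aR$ with $(0:_{\bar R/R}a)$. This module has no associated prime other than $\mathfrak m$, so it has finite length. Therefore, for large $j$,
$$aR=\sqrt{aR}\cap(aR+\mathfrak m^j)\in\mathcal I.$$
Since $a$ is a uniformizer at a height-one prime, $R[T]/(T^2-a)$ is a domain. By $(\mathrm{Rad}_1)$ and (3), $a$ is a nonzerodivisor on $S$.

It follows that $\operatorname{Tor}_i^R(S,Q)=\operatorname{Tor}_i^{R/aR}(S/aS,Q)=0$ for $i>0$ whenever $aQ=0$. The vanishing extends to all $a$-power torsion modules $Q$. It also holds for $R_a$-modules, because $S_a$ is flat. For arbitrary $Q$, the kernel and cokernel of $Q\to Q_a$ are $a$-power torsion, so the long exact sequences give $\operatorname{Tor}_1^R(S,Q)=0$. ∎

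**Proof of Theorem A.** The second sentence of (a) is Proposition 3.3, which also shows that $\operatorname{Spec}R$ is tame in cases (b) and (c). For each minimal prime $P$, the map $R/P\to S/PS$ is flat by Corollary 2.2 or Proposition 4.1. Apply Proposition 3.1. ∎

**Proof of Corollary D.** Let $D$ be an $R$-domain, let $P=\ker(R\to D)$, and let $\kappa=\operatorname{Frac}(R/P)$. By Theorem A, $S/PS$ is flat over $R/P$. So $D\otimes_RS$ embeds in $\operatorname{Frac}(D)\otimes_RS$.

Every finite extension of $\kappa$ is simple, hence a localization of a one-generated $R$-domain. By $(\mathrm P_1)$ and passage to the limit, $\bar\kappa\otimes_RS$ is a domain or zero. A domain over an algebraically closed field remains a domain after every field extension. Thus $F\otimes_RS$ is a domain or zero for every field $F\supseteq\kappa$, in particular for $F=\operatorname{Frac}(D)$. ∎

## 5. Proof of Theorem B

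We need Hochster's realization theorem [H1] with control of the residue fields. We include a short proof based on his method.

**Lemma 5.1.** *Let $X$ be a nonempty spectral space and $k$ an infinite field. There are a purely transcendental extension $F/k$ and a $k$-algebra $A$ of functions $X\to F$ such that $x\mapsto\{a:a(x)=0\}$ is a homeomorphism $X\to\operatorname{Spec}A$. Moreover, every quasi-compact open subset has the form $D(a)$.*

*Proof.* Let $F=k(t_U)$, with one indeterminate for each quasi-compact open $U\subseteq X$. For $x\in X$, put $F_x=k(t_U:x\in U)$. Let $v_x$ be the valuation of $F$ that assigns to a polynomial its lowest total degree in the variables $t_U$ with $x\notin U$. It is trivial on $F_x$.

Let $A$ consist of the functions $a:X\to F$ such that:

- $a$ is locally constant for the constructible topology;
- $a(x)\in F_x$ for all $x$;
- $v_x(a(y)-a(x))>0$ whenever $x\in\overline{\{y\}}$.

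This is a $k$-algebra, and each of its elements takes finitely many values. The set $d(a)=\{x:a(x)\ne0\}$ is constructible and stable under generalization, hence quasi-compact and open. Every quasi-compact open $U$ arises in this way, since the function equal to $t_U$ on $U$ and to $0$ elsewhere lies in $A$. As $X$ is $T_0$, it remains only to show that $X\to\operatorname{Spec}A$ is surjective.

First, we claim that $d(a)\subseteq d(b)$ implies $a\in\sqrt{bA}$. Choose $N\geq1$ larger than the total degrees of numerators of the finitely many nonzero values of $b$. Then $v_x(b(y))<N$ for all $x$ and all $y\in d(b)$. Define $c=a^N/b$ on $d(b)$ and $c=0$ elsewhere, so that $a^N=bc$. To see that $c\in A$, only the third condition needs checking. Let $x\in\overline{\{y\}}$.

- If $b(x)\ne0$, the condition follows by reducing modulo the maximal ideal of $v_x$.
- If $b(x)=b(y)=0$, it is trivial.
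- If $b(x)=0\ne b(y)$, then $a(x)=c(x)=0$ and $v_x(c(y))\ge N-v_x(b(y))>0$.

Next, $d(b_1+\mu b_2)=d(b_1)\cup d(b_2)$ for all but finitely many $\mu\in k$. Hence $d(a)\subseteq d(b_1)\cup\dots\cup d(b_r)$ implies $a\in\sqrt{(b_1,\dots,b_r)}$. So, for a prime $P$ of $A$, the constructible sets $d(a)$ for $a\notin P$ and $X\setminus d(b)$ for $b\in P$ have the finite intersection property. A point in their intersection maps to $P$. ∎

Now let $X$ be a spectral space that is not tame. The module $N$ constructed below is inspired by the module in [HJ, §4] that is equal to its product with every minimal prime.

**Step 1: the ring $R$.** Let $k'=k_0(z_\lambda)$ be a rational function field in countably infinitely many variables. Put $s_\lambda=z_\lambda^2$ and $k=k_0(s_\lambda)$. Apply Lemma 5.1 to $X$ and $k$, obtaining $A\subseteq F^X$.

Choose a maximal ideal $\mathfrak m$ such that $\operatorname{Spec}A_{\mathfrak m}$ has a diffuse subset. Apply Lemma 3.2 to $A_{\mathfrak m}$. By the last assertion of Lemma 5.1, each $D(I_{n,i})$ is defined by a single element $f_{n,i}\in\mathfrak m$. In the reduced ring $A_{\mathfrak m}$ we then have
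$$\prod_{i=1}^{r_n}f_{n,i}=0,\qquad f_{0,i_0}\cdots f_{n,i_n}\ne0 \tag{4}$$
for all $n$ and all $i_0,\dots,i_n$.

Index the variables $z_\lambda$ by the pairs $\lambda=(n,i)$, and define
$$g_\lambda=f_\lambda z_\lambda,\qquad R=A[\,g_\lambda:\text{all }\lambda\,]\subseteq A'=A\otimes_kk'.$$
Since $F/k$ is purely transcendental and $k'/k$ is algebraic, $F\otimes_kk'$ is a field. The ring $A'$ embeds in $(F\otimes_kk')^X$, so $R$ is reduced.

Every residue field of $A$ embeds in $F$ over $k$, so its tensor product with $k'$ is also a field. Hence $\operatorname{Spec}A'\to\operatorname{Spec}A$ is bijective. The extensions $A\subseteq R\subseteq A'$ are integral, so $\operatorname{Spec}R\to\operatorname{Spec}A$ is a closed continuous bijection. Thus $\operatorname{Spec}R\cong X$.

For a finite set $E$ of indices, write $f_E,z_E,g_E$ for the corresponding products. The $z_E$ form a basis of $k'$ over $k$, and $g_\lambda^2=s_\lambda f_\lambda^2\in\mathfrak m$. Therefore
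$$R=\bigoplus_EAg_E.$$
Put $f=f_{0,1}$, $g=g_{0,1}$, $s=s_{0,1}$, and
$$\mathfrak a=(f,g)+\operatorname{Ann}_R(f).$$
Since $z_{0,1}$ is a unit of $A'$, we have $\operatorname{Ann}_R(f)=\operatorname{Ann}_R(g)$.

**Step 2: a nonzero $R$-module $N$ with $\mathfrak aN=0$ and $\operatorname{Tor}_j^R(N,D)=0$ for all $j\ge0$ and all $R$-domains $D$.**

Let $\kappa=A/\mathfrak m$, and define
$$C_n=\kappa[x_{n,1},\dots,x_{n,r_n}]/(x_{n,1},\dots,x_{n,r_n})^2\quad(n\ge1),\qquad C=\bigotimes_{n\ge1}C_n,$$
with tensor products over $\kappa$. Put $x_{0,i}=0$.

A product $x_E$ is nonzero only if $E$ contains no index from row $0$ and at most one index from each other row. For such $E$, (4) gives $ff_E\ne0$ in $A_{\mathfrak m}$. So for every $E$ and every $a\in A$,
$$aff_E=0\ \Longrightarrow\ \bar a\,x_E=0.$$
It follows that $ag_E\mapsto\bar a\,x_E$ is a well-defined $A$-linear map $\rho:R\to C$ that kills $\operatorname{Ann}_R(f)$. It is multiplicative because $g_\lambda^2\in\mathfrak m$ and $x_\lambda^2=0$. It also kills $f$ and $g$, so $\rho(\mathfrak a)=0$.

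Let $H_n$ be the $C_n$-module with $\kappa$-basis $u_n,w_{n,1},\dots,w_{n,r_n}$ and action
$$x_{n,i}w_{n,j}=\delta_{ij}u_n,\qquad x_{n,i}u_n=0.$$
Consider the $C$-modules
$$N_n=H_1\otimes\dots\otimes H_n\otimes\bigotimes_{m>n}C_m.$$
The $C_n$-linear map $C_n\to H_n$ with $1\mapsto u_n$ induces a $C$-linear map $\phi_n:N_{n-1}\to N_n$. For each $i$ we have $\phi_n=x_{n,i}\psi_{n,i}$, where $\psi_{n,i}$ is induced in the same way by $1\mapsto w_{n,i}$.

Let $N=\varinjlim N_n$, viewed as an $R$-module through $\rho$. Then $\mathfrak aN=0$. Also $N\neq0$, because $1\in N_0$ maps to $u_1\otimes\dots\otimes u_n\otimes1\ne0$ in each $N_n$.

Let $D$ be an $R$-domain. If some element of $A\setminus\mathfrak m$ maps to zero in $D$, then all $\operatorname{Tor}_j^R(N,D)$ vanish, since that element acts invertibly on $N$. Otherwise, (4) shows that for every $n$ some $f_{n,i}$ maps to zero in $D$. Then so does $g_{n,i}$, and
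$$\operatorname{Tor}_j^R(\phi_n,D)=g_{n,i}\operatorname{Tor}_j^R(\psi_{n,i},D)=0.$$
Passing to the limit gives $\operatorname{Tor}_j^R(N,D)=0$.

**Step 3: the algebra $S$.** Choose an exact sequence $0\to M\to G\to N\to0$ with $G$ free. Let $B=\operatorname{Sym}_R(G)$, a polynomial ring over $R$, and put
$$S=R\oplus M\oplus B_{\ge2}\subseteq B.$$
This is a reduced $R$-algebra, and $B/S\cong N$ as $R$-modules. By Step 2, $D\otimes_RS\to D\otimes_RB$ is an isomorphism for every $R$-domain $D$.

**Step 4: $S$ is not flat.** It suffices to show that its direct summand $M$ is not flat. We first check that, for $\alpha,\beta\in R$,
$$\alpha g=\beta f\ \Longrightarrow\ \alpha,\beta\in\mathfrak a. \tag{5}$$
We have $R=R'\oplus R'g$, where $R'$ is generated over $A$ by the other $g_\lambda$. Write $\alpha=\alpha_0+\alpha_1g$ and $\beta=\beta_0+\beta_1g$ with $\alpha_i,\beta_i\in R'$. Comparing components gives $(\alpha_0-\beta_1f)g=0$ and $(\beta_0-s\alpha_1f)f=0$. This proves (5).

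Suppose that $M$ is flat, and let $e\in G$. Since $\mathfrak aG\subseteq M$, both $fe$ and $ge$ lie in $M$, and they satisfy $g(fe)=f(ge)$. By the equational criterion for flatness and (5), we get $fe\in\mathfrak aM$. Write
$$fe=fm_1+gm_2+m_3,\qquad m_1,m_2\in M,\quad m_3\in\operatorname{Ann}_R(f)M.$$
The coordinates of $m_3$ in $G$ lie in $(f,g)\cap\operatorname{Ann}_R(f)$. This ideal has square zero, so it is zero. Thus $f(e-m_1)=gm_2$. Applying (5) coordinatewise gives $e-m_1\in\mathfrak aG\subseteq M$. Hence $G=M$, contradicting $N\ne0$.

This proves the first assertion of Theorem B. The second follows from it and Theorem A(a). ∎

## 6. Proof of Theorem C

Both examples come from one construction. Let $V=L\oplus\mathfrak m$ be a rank-one valuation ring with maximal ideal $\mathfrak m$, coefficient field $L$ and fraction field $K$. Let $k\subseteq L$ be a subfield, and choose $a_1,\dots,a_r\in L$, with $r\ge1$, such that $1,a_1,\dots,a_r$ are linearly independent over $k$. With indeterminates $x=(x_1,\dots,x_r)$, put
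$$y=\sum_i a_ix_i,\qquad R=k+\mathfrak m,\qquad S=R[x,y]\subseteq V[x],\qquad B=k[x,y]\subseteq L[x].$$
Then $R$ is a local domain with fraction field $K$, and its only primes are $0$ and $\mathfrak m$. Moreover, $\mathfrak mS=\mathfrak mV[x]$ and $S/\mathfrak mS=B$.

*The algebra $S$ is not flat.* For $0\ne t\in\mathfrak m$, consider the relation $ty-\sum_i(ta_i)x_i=0$. If $tc_0-\sum_i(ta_i)c_i=0$ with all $c_i\in R$, then cancelling $t$ and reducing modulo $\mathfrak m$ shows that all $c_i\in\mathfrak m$. Flatness would therefore give $x_1\in\mathfrak mS$, which is false.

Let $\mathbf X=(X_1,\dots,X_n)$. Call an ideal $J\subseteq L[\mathbf X]$ *good* if
$$JL[x][\mathbf X]\cap B[\mathbf X]=(J\cap k[\mathbf X])B[\mathbf X].$$
Ideals extended from $k[\mathbf X]$ are good, because $B\to L[x]$ stays injective after tensoring over $k$. Finite intersections of good ideals are good, because $B[\mathbf X]$ is flat over $k[\mathbf X]$. For a prime $\mathfrak q$ of $K[\mathbf X]$, let $\bar{\mathfrak q}$ be the image of $\mathfrak q\cap V[\mathbf X]$ in $L[\mathbf X]$.

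**Lemma 6.1.** *The map $R\to S$ satisfies $(\mathrm P_n)$ provided that*

*(i) $F\otimes_kB$ is a domain for every field $F$ generated over $k$ by $n$ elements, and*

*(ii) $\bar{\mathfrak q}$ is good for every prime $\mathfrak q$ of $K[\mathbf X]$.*

*Proof.* Let $P$ be a prime of $R[\mathbf X]$. If $P\supseteq\mathfrak m$, then $S[\mathbf X]/PS[\mathbf X]=(R[\mathbf X]/P)\otimes_kB$ is a domain by (i).

Otherwise, $P=\mathfrak q\cap R[\mathbf X]$ for a prime $\mathfrak q$ of $K[\mathbf X]$. Put $Q=\mathfrak q\cap V[\mathbf X]$ and $Q'=QV[x][\mathbf X]$. Since $Q'$ is prime, it suffices to show that $Q'\cap S[\mathbf X]\subseteq PS[\mathbf X]$.

An element of $Q$ whose reduction lies in $k[\mathbf X]$ belongs to $R[\mathbf X]$. So $P$ maps onto $\bar{\mathfrak q}\cap k[\mathbf X]$. By (ii), every element of $Q'\cap S[\mathbf X]$ is therefore congruent modulo $PS[\mathbf X]$ to some $H\in Q'$ with all coefficients in $\mathfrak m$. Write $H=tH'$ with $0\ne t\in\mathfrak m$ and $H'\in V[x][\mathbf X]$. Then $H'\in Q'$, because $t\notin Q'$. Since $tQ\subseteq P$, we get $H\in PR[x][\mathbf X]\subseteq PS[\mathbf X]$. ∎

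**Proof of Theorem C(a).** Take $V=\bigcup_m\mathbb C[[t^{1/m}]]$, so that $L=\mathbb C$ and $K$ is the algebraically closed field of Puiseux series. Take $k=\overline{\mathbb Q}$, $r=3$, and $a_1,a_2,a_3$ algebraically independent over $k$. We verify Lemma 6.1 for $n=2$. We use the fact that an irreducible polynomial over an algebraically closed field stays irreducible over every extension field.

Let $F'\supseteq L$ be a field, and let $k\subseteq F\subseteq F'$ be a subfield with $\operatorname{trdeg}_kF\le2$. We claim that $x_1,x_2,x_3,y\in F'[x]$ are algebraically independent over $F$. We may assume that $F$ and $F'$ are algebraically closed. A nonzero polynomial in $F[x,W]$ vanishing at $W=y$ would have the factor $W-\sum a_ix_i$ over $F'$. This factor would be defined over $F$, giving $a_1,a_2,a_3\in F$, which is impossible.

Taking $F=k$ shows that $B$ is a polynomial ring over $k$, so (i) holds. For a prime $J\subseteq L[\mathbf X]$, the claim shows that
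$$\big(k[\mathbf X]/(J\cap k[\mathbf X])\big)\otimes_kB\longrightarrow(L[\mathbf X]/J)[x]$$
is injective. So every prime ideal is good.

Every principal ideal is also good. By unique factorization, it suffices to treat $(h^e)$ with $h$ irreducible. If $(h)\cap k[\mathbf X]\ne0$, then $h$ is a scalar multiple of a polynomial over $k$, so $(h^e)$ is extended from $k[\mathbf X]$. If $(h)\cap k[\mathbf X]=0$, then goodness of $(h)$ gives $hL[x][\mathbf X]\cap B[\mathbf X]=0$, and the same holds for $h^e$.

Finally, since $K$ is algebraically closed, a prime $\mathfrak q$ of $K[X_1,X_2]$ is either principal or of the form $(X_1-c_1,X_2-c_2)$. In the first case, $\bar{\mathfrak q}$ is principal by Gauss's lemma. In the second case, $\bar{\mathfrak q}$ is maximal if $c_1,c_2\in V$. If some $c_i\notin V$, then $c_i^{-1}X_i-1\in\mathfrak q\cap V[\mathbf X]$, and $\bar{\mathfrak q}$ is the unit ideal. So (ii) holds. ∎

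**Proof of Theorem C(b).** Take $k=\mathbb F_p(b_1,b_2)$ with $b_1,b_2$ indeterminates, $r=2$, $a_i=b_i^{1/p}$, $L=k(a_1,a_2)$, and $V=L[[t]]$. Then $R$ is finite over $k[[t]]$, so it is a complete Noetherian local domain of dimension one. We verify Lemma 6.1 for $n=1$.

Put $H=W^p-b_1x_1^p-b_2x_2^p$. Over a field $F\supseteq k$, this polynomial is irreducible unless $b_1,b_2\in F^p$, that is, unless $L$ embeds in $F$ over $k$. In particular, $B\cong k[x,W]/(H)$. The extension $L/k$ has degree $p^2$ and exponent one, so it is not simple. Every algebraic subextension of a simple extension is simple, so $L$ embeds in no simple extension of $k$. This proves (i).

For (ii), we show that every ideal $J\subseteq L[X]$ is good. We may assume $J\ne0$. Since $L/k$ is finite, $J\cap k[X]=(q)$ for a monic polynomial $q$. Let $k'=\operatorname{Frac}B\subseteq L(x)$. The ideal $JL(x)[X]\cap k'[X]$ is generated by a monic divisor $q'$ of $q$.

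By (i), irreducible polynomials in $k[X]$ stay irreducible over $k'$, so $q'\in k[X]$. Since $JL(x)[X]\cap L[X]=J$, it follows that $q'\in J\cap k[X]$, and hence $q'=q$. Thus every element of $JL[x][X]\cap B[X]$ is divisible by $q$ in $k'[X]$. As $q$ is monic, it is divisible by $q$ in $B[X]$. So $J$ is good. ∎
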